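\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{{\varepsilon}}

\title{Short proofs of extremal and probabilistic results for tree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

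\begin{document}

\begin{abstract}
Let $P$ be a poset whose Hasse diagram is a tree. For trees of radius at most $2$, Patk\'os and Treglown showed that $2^{[n]}$ has $2^{(1+o(1))La(n,P)}$ $P$-free subfamilies, where $La(n,P)$ is the largest size of such a family, and they solved the random version of the $P$-free problem. Both theorems have since been extended to all trees. We give a short, self-contained proof of the general statements. It rests on a minimum degree lemma for set families, obtained by deleting sets of low degree and double counting along a random chain. The same lemma yields a proof of the conjecture of Patk\'os and Treglown on blow-ups of tree posets, which they had established for radius at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns families of subsets of $[n]$ that avoid a fixed finite poset $P$. A \emph{copy} of $P$ in a family $\cF\subseteq 2^{[n]}$ is an injection $\phi:P\to\cF$ such that $x\le y$ implies $\phi(x)\subseteq\phi(y)$. The copy is \emph{induced} if the reverse implication holds too. A family with no (induced) copy of $P$ is \emph{(induced) $P$-free}, and $La(n,P)$ is the maximum size of a $P$-free family in $2^{[n]}$. We write
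\[
m:=\binom{n}{\lfloor n/2\rfloor}.
\]

Sperner~\cite{sperner} proved that $La(n,P)=m$ when $P$ is a chain of two elements, and Katona and Tarj\'an~\cite{kt} began the study of other posets. We call $P$ a \emph{tree poset} if its Hasse diagram, viewed as an undirected graph, is a tree. Its \emph{radius} is the radius of this tree, and its \emph{height} is the number of elements in a longest chain. For these posets the extremal problem was solved by Bukh.

\begin{theorem}[Bukh~\cite{bukh}]\label{thm:bukh}
Every tree poset $P$ of height $h$ satisfies $La(n,P)=(h-1+O(1/n))m$.
\end{theorem}

Gerbner, Nagy, Patk\'os and Vizer~\cite{gnpv} conjectured that the number of $P$-free families is $2^{(1+o(1))La(n,P)}$, as Kleitman~\cite{kleitman} had shown for antichains. Patk\'os and Treglown~\cite{pt} proved this for tree posets of radius at most $2$. The restriction on the radius was removed by Balogh, Garcia and Wigal~\cite{bgw} and, independently, by Jiang, Longbrake, Spiro and Yepremyan~\cite{jlsy}.

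\begin{theorem}\label{thm:count}
For every tree poset $P$ of height $h$, the number of $P$-free families in $2^{[n]}$ is $2^{(h-1+o(1))m}$.
\end{theorem}

Let $\cP(n,p)$ be the random family that contains each subset of $[n]$ independently with probability $p$. The next theorem is due to Balogh, Mycroft and Treglown~\cite{bmt} and Collares Neto and Morris~\cite{cm} for chains. It was proved in~\cite{pt} for radius at most $2$ and in~\cite{jlsy} in general.

\begin{theorem}\label{thm:random}
For every tree poset $P$ of height $h$ and every $\eps>0$ there is $C>0$ such that, whenever $p>C/n$, the maximum size of a $P$-free subfamily of $\cP(n,p)$ is $(h-1\pm\eps)pm$ with probability $1-o(1)$.
\end{theorem}

Our main purpose is to give short proofs of Theorems~\ref{thm:count} and~\ref{thm:random}. Patk\'os and Treglown derived their cases of these theorems from results on the following construction.

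\begin{definition}
Root the Hasse diagram of a tree poset $P$ at $x$, and let $d\in\mathbb N$. The \emph{$d$-blow-up} $P(x,d)$ is the tree poset grown from a single vertex of type $x$ by the following rule. For each child $z$ of $y$ in $P$, every vertex of type $y$ receives its own \emph{group} of $d$ children of type $z$. These lie above it if $z>y$ and below it if $z<y$.
\end{definition}

They conjectured the following statement, and proved it when every element of $P$ is within distance $2$ of $x$.

\begin{theorem}\label{thm:blowup}
For every tree poset $P$ of height $h$ and every $\eps>0$ there is $\gamma>0$ such that, for all sufficiently large $n$ and all $x\in P$, every $\cF\subseteq 2^{[n]}$ with $|\cF|\ge(h-1+\eps)m$ contains a copy of $P(x,\lfloor\gamma n\rfloor)$.
\end{theorem}

For general $P$, a copy of $P(x,\log n)$ was found in~\cite{bgw} under the same hypothesis. We know of no earlier proof of Theorem~\ref{thm:blowup}. It is not needed in our proofs of Theorems~\ref{thm:count} and~\ref{thm:random}.

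Let us compare the methods. The proof in~\cite{bgw} extends $P$ to a graded tree, decomposes its blow-ups into chains, embeds them by Bukh's induction on marked chains, and then runs the container algorithm of~\cite{pt}. The proof in~\cite{jlsy} builds a nested sequence of families of marked chains, deduces a balanced supersaturation theorem, and applies hypergraph containers. The authors of~\cite{jlsy} explain that they use a sequence because they could not find a single family with the required minimum degree property.

Our new ingredient, Lemma~\ref{lem:core}, shows that a single structure of large minimum degree does exist if one works with pairs (set, position in a chain). The poset $P$ can be embedded in this structure greedily, one element at a time. Recording where the greedy embedding gets stuck gives a recursive inequality, from which Theorems~\ref{thm:count} and~\ref{thm:random} follow. We use no earlier result on posets and no container theorem.

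Several ideas are borrowed. Random maximal chains go back to Lubell~\cite{lubell}, and counting chains of $h$ sets along them is the starting point of~\cite{bukh}. Measuring degrees by the probability that a random chain meets a family is close to the notion of robustness in~\cite{jlsy}, which builds on work of Boehnlein and Jiang~\cite{bj}. Lemma~\ref{lem:branch} is a simplified form of one step of the algorithm in~\cite{pt}, itself a variant of that of Kleitman and Winston~\cite{kw}. The use of two degree thresholds for Theorem~\ref{thm:random} comes from~\cite{bmt}.

\smallskip

Section~\ref{sec:pre} contains the minimum degree lemma, and Section~\ref{sec:proofs} the proofs of Theorems~\ref{thm:count}, \ref{thm:random} and~\ref{thm:blowup}. In Section~\ref{sec:further} we observe that the method also gives Theorem~\ref{thm:bukh} and the induced versions of Theorems~\ref{thm:count} and~\ref{thm:random}.

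\smallskip

{\noindent\bf Notation.} All the theorems are trivial if $P$ is a single point, so we assume $h\ge2$. Asymptotic notation refers to $n\to\infty$ with $P$ and $\eps$ fixed, and logarithms are natural. We let $\cW$ be the family of sets $A\subseteq[n]$ with $\bigl||A|-n/2\bigr|\le n^{2/3}$. Stirling's formula and the Chernoff bound give $2^n=O(m\sqrt n)$ and $|2^{[n]}\setminus\cW|=o(m/n)$.

\section{Preliminaries}\label{sec:pre}

Let $\cM$ be a uniformly random maximal chain in $2^{[n]}$. Each $A\subseteq[n]$ lies in $\cM$ with probability $1/\binom{n}{|A|}\ge1/m$. We write $\PP_A$ for probability conditioned on $A\in\cM$.

\begin{definition}
Let $\cG_1,\dots,\cG_h$ be subfamilies of $\cG\subseteq2^{[n]}$, not necessarily disjoint. For distinct $i,j\in[h]$ and $A\in\cG_i$, put
\[
N_{ij}(A):=\begin{cases}\{B\in\cG_j:B\supsetneq A\}&\text{if }j>i,\\ \{B\in\cG_j:B\subsetneq A\}&\text{if }j<i.\end{cases}
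\]
We call $(\cG_1,\dots,\cG_h)$ a \emph{$\delta$-core} of $\cG$ if every $\cG_i$ is non-empty and
\begin{equation}\label{eq:core}
\PP_A\bigl(\cM\text{ meets }N_{ij}(A)\bigr)\ge\delta\qquad\text{for all }i\ne j\text{ and all }A\in\cG_i.
\end{equation}
The \emph{degree} of the core is the smallest size of a family $N_{ij}(A)$.
\end{definition}

\begin{lemma}\label{lem:core}
Let $0<\eps<1$. Every $\cG\subseteq2^{[n]}$ with $|\cG|\ge(h-1+\eps)m$ has an $(\eps/h^2)$-core.
\end{lemma}

\begin{proof}
Put $\delta:=\eps/h^2$ and start with $\cG_1=\dots=\cG_h=\cG$. As long as~\eqref{eq:core} fails for some $i$, $j$ and $A\in\cG_i$, record the current family $N_{ij}(A)$ as $N(A,i)$ and remove $A$ from $\cG_i$. We say that the pair $(A,i)$ has been \emph{deleted}. Suppose that the process does not end with a $\delta$-core. Then some $\cG_j$ ends up empty, and so by~\eqref{eq:core} all of them do. Thus every pair in $\cG\times[h]$ is deleted.

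Say that $(A,i)$ is \emph{hit} if $\cM$ contains $A$ and meets $N(A,i)$. This has probability at most $\delta\,\PP(A\in\cM)$. So the expected number of hit pairs is at most $h\delta\lambda$, where
\[
\lambda:=\EE|\cM\cap\cG|\ge|\cG|/m\ge h-1+\eps.
\]

On the other hand, let $A_1\subsetneq\dots\subsetneq A_s$ be the members of $\cM\cap\cG$. For $0\le a\le s-h$ consider the pairs
\[
(A_{a+1},1),\ (A_{a+2},2),\ \dots,\ (A_{a+h},h).
\]
The first of them to be deleted is hit, because at that moment $A_{a+j}$ was still in $\cG_j$ for every $j$. Different values of $a$ involve different pairs, so at least $s-h+1$ pairs are hit. Taking expectations gives $\lambda-h+1\le h\delta\lambda=\eps\lambda/h$. This rearranges to $\lambda\le h-1+\eps\frac{h-1}{h-\eps}<h-1+\eps$, a contradiction.
\end{proof}

Let $n$ be large, let $A,B\in\cW$ be distinct and comparable, and put $k:=|A\triangle B|\le2n^{2/3}$. Then $\PP_A(B\in\cM)=1/\binom ak$, where $a$ is $|A|$ or $n-|A|$. Since $a\ge n/3$ and $\binom ak\ge(a/k)^k$, we have
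\begin{equation}\label{eq:step}
\PP_A(B\in\cM)\le(3k/n)^k.
\end{equation}
The right-hand side is decreasing for $1\le k\le 2n^{2/3}$. Hence it is at most $3/n$, and at most $36/n^2$ if $k\ge2$.

\begin{corollary}\label{cor:core}
Fix $0<\eps<1$, and put $\delta:=\eps/(2h^2)$, $D_1:=\lceil\delta n/3\rceil$ and $D_2:=\lceil\delta n^2/36\rceil$. Let $n$ be sufficiently large and $\cG\subseteq2^{[n]}$.
\begin{itemize}
\item[(i)] If $|\cG|\ge(h-1+\eps)m$, then $\cG\cap\cW$ has a $\delta$-core of degree at least $D_1$.
\item[(ii)] If $|\cG|\ge2hm$, then $\cG\cap\cW$ has a $\delta$-core of degree at least $D_2$, in which all set sizes have the same parity.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:core}, with $\eps/2$ in place of $\eps$, to $\cG\cap\cW$ for (i) and to the larger of its two parity classes for (ii). The degree bounds follow from~\eqref{eq:core}, \eqref{eq:step} and the union bound, since $k\ge2$ within a parity class.
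\end{proof}

\section{The proofs of our main results}\label{sec:proofs}

Fix a tree poset $P$ of height $h$ with $t$ elements. For $y\in P$, let $r(y)\in[h]$ be the size of a longest chain with top element $y$. Then $y<z$ implies $r(y)<r(z)$. We will always map $y$ into the part $\cG_{r(y)}$ of a core. We assume that $0<\eps<1$ and that $n$ is large, and we take $\delta$, $D_1$ and $D_2$ from Corollary~\ref{cor:core}.

\subsection{Proof of Theorem~\ref{thm:count}}

A core allows us to shrink the host family at a small cost.

\begin{lemma}\label{lem:branch}
Suppose that $\cG$ has a core of degree at least $D\in\mathbb N$. Then there is a collection $\Gamma$ of pairs $(\cS,\cG')$ of disjoint subfamilies of $\cG$ such that
\begin{itemize}
\item[(i)] $|\cG'|\le|\cG|-D$ for every $(\cS,\cG')\in\Gamma$;
\item[(ii)] $\sum_{(\cS,\cG')\in\Gamma}q^{|\cS|}\le(1+qD)^t$ for every $q>0$;
\item[(iii)] every $P$-free $\cF\subseteq\cG$ satisfies $\cS\subseteq\cF\subseteq\cS\cup\cG'$ for some $(\cS,\cG')\in\Gamma$.
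\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The $h-1$ middle layers of $2^{[n]}$ contain $(h-1-O(1/n))m$ sets and no chain of $h$ sets. All their subfamilies are therefore $P$-free, which gives the lower bound.

Let $f(\cG)$ be the number of $P$-free subfamilies of $\cG$. If $|\cG|\ge(h-1+\eps)m$, then Corollary~\ref{cor:core}(i) and Lemma~\ref{lem:branch} with $q=1$ give
\[
f(\cG)\le\sum_{(\cS,\cG')\in\Gamma}f(\cG')\le(1+D_1)^t\max_{(\cS,\cG')\in\Gamma}f(\cG').
\]
Starting from $\cG=2^{[n]}$, repeatedly replace $\cG$ by a family $\cG'$ attaining the maximum. After at most $2^n/D_1$ steps fewer than $(h-1+\eps)m$ sets remain. Hence
\[
f(2^{[n]})\le(1+D_1)^{t2^n/D_1}\,2^{(h-1+\eps)m}=2^{O(m\log n/\sqrt n)+(h-1+\eps)m}.
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
List $P$ as $x_1,\dots,x_t$ so that each element other than $x_1$ has exactly one earlier neighbour in the Hasse diagram, its \emph{parent}. We recursively define \emph{admissible} sequences $(A_1,\dots,A_k)$, in which $A_i\in\cG_{r(x_i)}$ for all $i$. The empty sequence is admissible. For each admissible $\sigma=(A_1,\dots,A_k)$ with $k<t$, fix a family $\cL(\sigma)$ of exactly $D$ sets as follows.
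\begin{itemize}
\item If $k=0$, take $\cL(\sigma)\subseteq\cG_{r(x_1)}$. This is possible as each part of the core contains some $N_{ij}(A)$.
\item If $k\ge1$ and $x_a$ is the parent of $x_{k+1}$, take $\cL(\sigma)\subseteq N_{r(x_a)\,r(x_{k+1})}(A_a)$.
\end{itemize}
Appending to $\sigma$ any member of $\cL(\sigma)\setminus\{A_1,\dots,A_k\}$ gives an admissible sequence. There are at most $D^k$ admissible sequences of length $k$. For those of length $t$, the map $x_i\mapsto A_i$ is injective and respects every cover relation, so it is a copy of $P$.

For each admissible $\sigma=(A_1,\dots,A_k)$ with $k<t$, put into $\Gamma$ the pair
\[
\cS:=\{A_1,\dots,A_k\},\qquad\cG':=\cG\setminus(\cS\cup\cL(\sigma)).
\]
Then (i) is clear, and (ii) holds because $\sum_{k<t}(qD)^k\le(1+qD)^t$. Given a $P$-free $\cF\subseteq\cG$, take a longest admissible sequence $\sigma$ of members of $\cF$. Its length is less than $t$, and $\cF\cap\cL(\sigma)\subseteq\cS$ by maximality. This proves (iii).
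\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

We run the same recursion with an exponential moment in place of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\cR:=\cP(n,p)$. Since $pm\to\infty$, with probability $1-o(1)$ the $h-1$ middle layers contain at least $(h-1-\eps)pm$ members of $\cR$. This gives the lower bound.

Let $X(\cG)$ be the maximum size of a $P$-free subfamily of $\cG\cap\cR$, and put $\psi(\cG):=\EE\,(1+\eps)^{X(\cG)}$. Suppose that $\cG$ has a core of degree at least $D$. Applying Lemma~\ref{lem:branch}(iii) to a family attaining $X(\cG)$, we find $(\cS,\cG')\in\Gamma$ with $\cS\subseteq\cR$ and $X(\cG)\le|\cS|+X(\cG')$. For each fixed pair in $\Gamma$, the event $\cS\subseteq\cR$ is independent of $X(\cG')$, because $\cS$ and $\cG'$ are disjoint. As $1+\eps<2$, it follows that
\[
\psi(\cG)\le\sum_{(\cS,\cG')\in\Gamma}(2p)^{|\cS|}\psi(\cG')\le(1+2pD)^t\max_{(\cS,\cG')\in\Gamma}\psi(\cG').
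\]

Iterate this inequality from $\cG=2^{[n]}$. By Corollary~\ref{cor:core} we may use $D=D_2$ while $|\cG|\ge2hm$, and then $D=D_1$ while $|\cG|\ge(h-1+\eps)m$. There are at most $2^n/D_2$ steps of the first kind and at most $2hm/D_1$ of the second. For the final family we use $X(\cG)\le|\cG\cap\cR|$, which gives $\psi(\cG)\le(1+\eps p)^{|\cG|}\le e^{\eps(h-1+\eps)pm}$. Therefore
\[
\log\psi(2^{[n]})\le\frac{t2^n}{D_2}\log(1+2pD_2)+2ht\,\frac{\log(1+2pD_1)}{pD_1}\,pm+\eps(h-1+\eps)pm.
\]
The first term is $O(mn^{-3/2}\log n)=o(pm)$. Since $pD_1\ge C\delta/3$, the second is at most $\eps^2pm/2$ if $C=C(P,\eps)$ is large enough. So $\psi(2^{[n]})\le e^{\eps(h-1+2\eps)pm}$. By Markov's inequality and the bound $(1+\eps)^{1+\eps}\ge e^{\eps}$,
\[
\PP\bigl(X(2^{[n]})\ge(1+\eps)(h-1+3\eps)pm\bigr)\le e^{-\eps^2pm}=o(1).
\]
Finally, $(1+\eps)(h-1+3\eps)\le h-1+(h+5)\eps$, so rescaling $\eps$ completes the proof.
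\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}\label{sec:blowup}

The blow-up may have many more vertices than the degree of the core, so a greedy embedding can run out of unused sets. Instead we map a larger blow-up into the core at random, and discard the vertices involved in collisions.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Take a $\delta$-core of $\cF\cap\cW$ from Corollary~\ref{cor:core}(i). Let $d:=\lfloor\gamma n\rfloor$, with $\gamma>0$ to be chosen, and let $T:=P(x,2d)$. For a vertex $v$ of $T$ of type $y$, write $r(v):=r(y)$. The \emph{depth} of $v$ is its distance from the root, and is less than $t$.

Define a random map $\phi:T\to\cF$ as follows. Send the root to a fixed member of $\cG_{r(x)}$. Once $\phi(u)=A$ is known, choose independently for each child $v$ of $u$ a set $\phi(v)=B\in N_{r(u)\,r(v)}(A)$, with probability proportional to $\PP_A(B\in\cM)$. The map $\phi$ preserves order. By~\eqref{eq:core} the weights sum to at least $\delta$, so by~\eqref{eq:step} a given $B$ with $|A\triangle B|=k$ is chosen with probability at most $\delta^{-1}(3k/n)^k$.

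We claim that there is $K=K(P,\eps)$ such that any vertices $u,v$ at distance $\ell\ge1$ in $T$ satisfy
\begin{equation}\label{eq:collide}
\PP\bigl(\phi(u)=\phi(v)\bigr)\le Kn^{-\ell/2}.
\end{equation}
For each edge of the path from $u$ to $v$, take the symmetric difference of the images of its two ends. This gives non-empty sets $E_1,\dots,E_\ell$, each of size at most $2n^{2/3}$. Exposing $\phi$ along the path in order of depth, we see that any prescribed sequence $(E_1,\dots,E_\ell)$ with $\sum_i|E_i|=s$ occurs with probability at most
\[
\prod_{i=1}^{\ell}\delta^{-1}(3|E_i|/n)^{|E_i|}\le\delta^{-\ell}(3s/n)^s.
\]
If $\phi(u)=\phi(v)$, then each element of $[n]$ lies in an even number of the $E_i$. In that case $s=2k$ for an integer $k$ with $\ell/2\le k\le\ell n^{2/3}$, and all the $E_i$ lie in a common set of size $k$. For given $k$, there are at most $\binom nk2^{\ell k}\le(e2^\ell n/k)^k$ such sequences. Hence
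\[
\PP\bigl(\phi(u)=\phi(v)\bigr)\le\delta^{-\ell}\sum_{\ell/2\le k\le\ell n^{2/3}}\left(\frac{36e2^\ell k}{n}\right)^k.
\]
As $\ell\le2t$, the ratio of each term to the previous one is $O(n^{-1/3})$. So the sum is at most twice its first term, and~\eqref{eq:collide} follows.

Say that $v$ \emph{clashes} if $\phi(v)=\phi(u)$ for some $u\ne v$ whose depth is at most that of $v$. If such a $u$ is at distance $\ell$ from $v$, then it is reached by moving $\ell-b$ steps towards the root and then $b\le\ell/2$ steps away from it. Every vertex has at most $2td$ children, so there are at most $\sum_{b\le\ell/2}(2td)^b\le2(2t\gamma n)^{\ell/2}$ candidates for $u$. By~\eqref{eq:collide}, $v$ clashes with probability at most
\[
\eta:=2K\sum_{\ell=1}^{2t}(2t\gamma)^{\ell/2}.
\]
Choose $\gamma=\gamma(P,\eps)$ so small that $\eta<(2t)^{-t}$.

Working from the leaves to the root, call a vertex \emph{bad} if it clashes or if one of its groups of $2d$ children has more than $d$ bad members. Let $\beta_k$ be the largest probability that a vertex of depth $k$ is bad, with $\beta_k=0$ if there is no such vertex. A vertex has at most $t$ groups of children, so Markov's inequality gives $\beta_k\le\eta+2t\beta_{k+1}$. Since $\beta_t=0$, we obtain $\beta_0\le(2t)^t\eta<1$.

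Fix an outcome in which the root is not bad. Starting at the root, keep $d$ children that are not bad in each group of each kept vertex. The kept vertices form $P(x,d)$. None of them clashes, so $\phi$ is injective on them, and we have the required copy.
\end{proof}

\section{Further discussion and observations}\label{sec:further}

Lemma~\ref{lem:core} contains the upper bound in Theorem~\ref{thm:bukh}, including its error term. Indeed, take $\eps=3h^2t/n$. Any $\cG\subseteq\cW$ with $|\cG|\ge(h-1+\eps)m$ has a $(3t/n)$-core, whose degree is at least $t$ by~\eqref{eq:step}. In the proof of Lemma~\ref{lem:branch} with $D=t$, every admissible sequence of length less than $t$ can be extended, so $\cG$ contains $P$. Thus $La(n,P)\le(h-1+3h^2t/n)m+o(m/n)$.

The proof of Theorem~\ref{thm:blowup} also shows that every family of at least $2hm$ sets contains $P(x,\lfloor\gamma n^2\rfloor)$ for some $\gamma=\gamma(P)>0$. With the core from Corollary~\ref{cor:core}(ii), each $E_i$ has at least two elements, so the bound in~\eqref{eq:collide} becomes $Kn^{-\ell}$. The rest of the argument goes through with $d=\lfloor\gamma n^2\rfloor$. This strengthens the lemma on $n^{1.9}$-blow-ups that Patk\'os and Treglown used for the random problem.

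Jiang, Longbrake, Spiro and Yepremyan~\cite{jlsy} proved Theorems~\ref{thm:count} and~\ref{thm:random} for induced copies. We recover this with one further estimate, of the kind used by Boehnlein and Jiang~\cite{bj}.

\begin{observation}
Theorems~\ref{thm:count} and~\ref{thm:random} remain true for induced $P$-free families.
\end{observation}

\begin{proof}
The lower bounds carry over, since $P$-free families are induced $P$-free. For the upper bounds, we use the cores of Corollary~\ref{cor:core} and choose the families $\cL(\sigma)$ in Lemma~\ref{lem:branch} so that every admissible sequence is an induced copy of the corresponding initial part of $P$.

Let $\sigma=(A_1,\dots,A_k)$ be such a sequence with $1\le k<t$, and let $x_a$ be the parent of $x_{k+1}$. By symmetry assume $x_a<x_{k+1}$. For $b\le k$, the path from $x_b$ to $x_{k+1}$ in the Hasse diagram ends with the edge $x_ax_{k+1}$. So $x_b$ is comparable with $x_{k+1}$ exactly when $x_b\le x_a$. A set $B\in N_{r(x_a)\,r(x_{k+1})}(A_a)$ therefore extends $\sigma$ to an induced copy provided that it is incomparable with every $A_b\not\subseteq A_a$.

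Fix such an $A_b$ and an element $z\in A_b\setminus A_a$. Conditioned on containing $A_a$, the chain $\cM$ adds the elements of $[n]\setminus A_a$ in a uniformly random order. Suppose that $\cM$ contains a set $B\in\cW$ with $B\supsetneq A_a$ that is comparable with $A_b$. If $B\supseteq A_b$, then $z$ is among the first $2n^{2/3}$ elements added. If $B\subseteq A_b$, then the first element added lies in $A_b\setminus A_a$, which in this case has size at most $2n^{2/3}$. Each of these events has probability at most $6n^{-1/3}$.

Hence the conditional probability that $\cM$ meets a suitable $B$ is at least $\delta-12tn^{-1/3}\ge\delta/2$. By~\eqref{eq:step} there are at least $\delta n/6$ suitable sets in case (i) of Corollary~\ref{cor:core}, and at least $\delta n^2/72$ in case (ii). Choosing $\cL(\sigma)$ among them proves Lemma~\ref{lem:branch} for induced $P$-free families, with $\delta/2$ replacing $\delta$ in the definitions of $D_1$ and $D_2$. The two recursions now apply as before.
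\end{proof}

The paper~\cite{jlsy} also determines the order of the minimum number of induced copies of $P$ in a family of size $(q-1+\eps)m$, for each integer $q\ge h$. We have not reproved that result, as the arguments above never need to count copies of $P$.

\end{document}
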